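\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Repeated Blocks \& Kesten's Theorem]{Repeated Blocks \\ and the Theorems of Kesten and Oren}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesten's theorem determines the intervals that have bounded discrepancy under an irrational rotation, and Oren's theorem does the same for finite unions of intervals. We prove both, together with their cut-and-project form, by comparing the sums over four finite pieces of one orbit. The only fact taken for granted is that the orbits of an irrational rotation are dense.
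\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational number $\xi$ and a point $x$ of $\T=\R/\Z$. The {\it local discrepancy} of an interval $I\subset\T$ is
\[
D(N;I)=\#\{0\le k\le N : x+k\xi\in I\}-N|I|.
\]
Hecke and Ostrowski \cite{Hecke,Ostrowski} found that it stays bounded when the length $|I|$ lies in the group
\[
G=\Z+\Z\xi .
\]
Erd\H os and Sz\"usz \cite{Erdos} conjectured that no other length has this property, and Kesten \cite{Kesten} confirmed this by means of continued fractions.

\begin{theorem}[Kesten]\label{Kesten}
The sequence $D(N;I)$, $N\ge0$, is bounded if and only if $|I|\in G$.
\end{theorem}

For several intervals the answer, due to Oren \cite{Oren}, involves their positions as well as their lengths.

\begin{theorem}[Oren]\label{Oren}
Let $I_\ell=[a_\ell,b_\ell]$, $1\le\ell\le L$, be disjoint intervals in $\T$. The sequence $\sum_\ell D(N;I_\ell)$, $N\ge 0$, is bounded if and only if some permutation $\sigma$ satisfies $b_{\sigma(\ell)}-a_\ell\in G$ for every $\ell$.
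\end{theorem}

Kesten's theorem also has a geometric form. Let $V\subset\R^2$ be a line through the origin with irrational slope, let $\pi$ be a linear projection onto $V$, and let $S$ be the closed strip between two distinct lines parallel to $V$. Then $Z=\pi(S\cap\Z^2)$ is a {\it cut-and-project set}.\footnote{As is customary, $\pi$ is one-to-one on $S\cap\Z^2$. Our proof covers every other $\pi$ too, if points are counted with multiplicity. Some such convention is needed, since the vertical projection of the integer points of any wide strip is a lattice.} Two sets are {\it bounded displacement equivalent}, or {\it BD}, if some bijection between them moves all points by at most a fixed distance. The main theorem of Kelly and Sadun \cite{KS} is the following.

\begin{theorem}\label{main}
The set $Z$ is BD to a lattice in $V$ if and only if the two boundary lines of $S$ differ by a translation in $\Z^2$.
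\end{theorem}

Kelly and Sadun derive all three statements from pattern equivariant cohomology and a rigidity theorem for model sets. The simplest earlier proof of Theorem \ref{Kesten} that we know goes back to Furstenberg, Keynes and Shapiro \cite{FKS} and Petersen \cite{Petersen}; see \cite[Propositions 2.2--2.4]{GL}. It extends the bound from one orbit to almost every orbit, constructs a measurable solution of the cohomological equation, exponentiates this solution, and appeals to the classification of the eigenvalues of the rotation. Applied to a union of intervals it constrains only the total length, so Theorem \ref{Oren} requires a further argument. Those available use topological dynamics \cite{Oren}, cohomology \cite{KS}, or equidecomposability \cite[\S5]{GL}.

We give one elementary argument for all three theorems. Here is the idea for a single interval with $|I|\notin G$. Record the visits of the orbit to $I$ as a sequence of zeros and ones, and take any block $w$ of this sequence. The orbit of an endpoint of $I$ displays $w$ both in its past and in its future, and it never meets the other endpoint. Moving it slightly to either side therefore produces blocks $wuw$ and $wvw$, where $u$ and $v$ differ in a single digit. One of the four blocks $u$, $v$, $wuw$, $wvw$ must then have absolute discrepancy larger than that of $w$ by at least $1/2$. Since $w$ was arbitrary, the discrepancy is unbounded. The details are in Proposition \ref{key}, and no measure theory, Fourier analysis or cohomological equation enters them. Related ideas in earlier work are credited in \S\ref{remarks}.

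\section{Preliminaries}

This section fixes notation and proves two standard lemmas. The first is the easy direction of the theorems. The second serves only to translate Theorem \ref{main} into a statement about sums.

\subsection{Step functions and their jumps}

By a {\it step function} we mean a right-continuous, piecewise constant function $f:\T\to\R$ with finitely many pieces. Its jump at $y$ is $\Delta f(y)=f(y)-f(y^-)$, and its {\it total jump} along the orbit of $a$ is
\[
J_f(a)=\sum_{k\in\Z}\Delta f(a+k\xi).
\]
The points $a+k\xi$ are distinct in $\T$, so only finitely many terms are nonzero.

For real numbers $a,b$, define the step function
\begin{equation}\label{chi}
\chi_{a,b}(y)=\lfloor y-a\rfloor-\lfloor y-b\rfloor=(b-a)+\{y-b\}-\{y-a\},
\end{equation}
where $\{\cdot\}$ denotes the fractional part. The two floor functions contribute a jump $+1$ at $a$ and a jump $-1$ at $b$. If $a\le b$, then $\chi_{a,b}(y)$ counts the integers $m$ with $a\le y-m<b$. In particular it is the indicator function of $[a,b)\subset\T$ when $0\le b-a\le1$.

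\begin{lemma}[Hecke, Ostrowski]\label{HO}
If $b-a\equiv m\xi \pmod 1$ with $m\in\Z$, then for every $x$ and all integers $i<j$,
\[
\Big|\sum_{i\le k<j}\big(\chi_{a,b}(x+k\xi)-(b-a)\big)\Big|\le|m|.
\]
\end{lemma}

\begin{proof}
Put $g_k=\{x-a+k\xi\}$. By \eqref{chi} the $k$th term is $g_{k-m}-g_k$. The sum telescopes to a difference of two sums, each consisting of $|m|$ numbers from $[0,1)$.
\end{proof}

\subsection{Bounded sums and bounded displacement}

The next lemma is a one-dimensional case of Laczkovich's criterion \cite{Laczkovich}.

\begin{lemma}\label{BD}
Let $\delta>0$, and let $Y$ be the multiset containing $c_k$ copies of each integer $k$. Then $Y$ is BD to $\delta^{-1}\Z$ if and only if the sums $\sum_{i\le k<j}(c_k-\delta)$ are bounded uniformly in $i<j$.
\end{lemma}

\begin{proof}
Suppose that a bijection $Y\to\delta^{-1}\Z$ moves points by at most $R$. The number of points of $Y$ in $[i,j)$ then lies between the numbers of lattice points in $[i+R,j-R)$ and in $[i-R,j+R)$. Hence it is within $2R\delta+1$ of $\delta(j-i)$.

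Conversely, suppose that the sums are bounded in absolute value by $C$. Define integers $A_k$ by $A_0=0$ and $A_{k+1}-A_k=c_k$. Then $|A_k-\delta k|\le C$, so the ranges $A_k\le n<A_{k+1}$ partition $\Z$. Send the $c_k$ copies of $k$ to the points $n/\delta$ with $n$ in the $k$th range. This bijection moves points by at most $1+C/\delta$.
\end{proof}

\section{Proof of Theorems \ref{Kesten} and \ref{main}}

The hard direction of each theorem is an instance of the following proposition. The statement goes back to Oren \cite{Oren}; our contribution is the proof.

\begin{proposition}\label{key}
Let $f$ be a step function and let $x\in\T$. If the sums $\sum_{k=0}^{N}f(x+k\xi)$, $N\ge0$, are bounded, then $J_f(a)=0$ for every $a\in\T$.
\end{proposition}

\begin{proof}
A {\it block} is a finite string of consecutive terms of the sequence $f(x),f(x+\xi),f(x+2\xi),\dots$. Write $s(w)$ for the sum of the terms of a block $w$. By hypothesis,
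\[
M=\sup_w|s(w)|<\infty .
\]
The string
\[
F_n(y)=\big(f(y),f(y+\xi),\dots,f(y+(n-1)\xi)\big)
\]
does not change when $y$ moves slightly to the right, so $F_n$ takes each of its values on an open arc. Since the forward orbit of $x$ is dense, the blocks of length $n$ are exactly the values of $F_n$.

Let $w$ be any block, let $n$ be its length, and let $U$ be an open arc on which $F_n=w$. By density there are arbitrarily large integers $p,q>n$ with $a-p\xi\in U$ and $a+q\xi\in U$. Choose them so large that every $k$ with $\Delta f(a+k\xi)\ne0$ satisfies $n-p\le k<q$. For all $t$ near $0$, the block
\[
\big(f(a+t+k\xi)\big)_{-p\le k<q+n}
\]
begins and ends with $w$. Write it as $wuw$ for $t=0$ and as $wvw$ for small $t<0$. Then $s(u)-s(v)=\sum_{n-p\le k<q}\Delta f(a+k\xi)=J_f(a)$, and so
\begin{equation}\label{four}
\begin{aligned}
s(wuw)-s(v)&=2s(w)+J_f(a),\\
s(wvw)-s(u)&=2s(w)-J_f(a).
\end{aligned}
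\end{equation}
All four strings on the left are blocks, so both differences have absolute value at most $2M$. Therefore
\[
2|s(w)|+|J_f(a)|\le 2M .
\]
Taking the supremum over $w$ gives $J_f(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kesten}]
Let $I$ have endpoints $a$ and $b=a+|I|$, and put $f=\chi_{a,b}-|I|$. The orbit of $x$ meets each endpoint at most once, so
\begin{equation}\label{DN}
D(N;I)=\sum_{k=0}^N f(x+k\xi)+O(1).
\end{equation}
If $|I|\in G$, this is bounded by Lemma \ref{HO}. If $|I|\notin G$, then $b$ is not on the orbit of $a$. Hence $J_f(a)=1$, and \eqref{DN} is unbounded by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi$ be the slope of $V$, and write
\[
S=\{(y_1,y_2): a\le \xi y_1-y_2\le b\},\qquad a<b .
\]
The boundary lines differ by an element of $\Z^2$ exactly when $b-a\in G$. Let $c_k$ be the number of points of $S\cap\Z^2$ with first coordinate $k$. A boundary line contains at most one integer point, so $c_k=\chi_{a,b}(k\xi)$ for all but at most one $k$.

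Identify $V$ with $\R$ by the first coordinate. For $(k,m)\in S$, the point
\[
\pi(k,m)=k(1,\xi)-(k\xi-m)\,\pi(0,1)
\]
is within a fixed distance of $k$, because $a\le k\xi-m\le b$. So $Z$ is BD to the multiset $Y$ of Lemma \ref{BD}. Consequently $Z$ is BD to a lattice if and only if, for some $\delta>0$, the sums
\[
\sum_{i\le k<j}\big(\chi_{a,b}(k\xi)-\delta\big)
\]
are uniformly bounded. If $b-a\in G$, they are bounded for $\delta=b-a$, by Lemma \ref{HO}. If $b-a\notin G$, then $f=\chi_{a,b}-\delta$ has $J_f(a)=1$ whatever the value of $\delta$, and they are unbounded by Proposition \ref{key}.
\end{proof}

\section{Proof of Oren's Theorem}

Proposition \ref{key} allows any finite number of jumps, so no further idea is needed.

\begin{proof}[Proof of Theorem \ref{Oren}]
Represent the endpoints by real numbers with $b_\ell-a_\ell=|I_\ell|$, and put
\[
f(y)=\sum_{\ell}\big(\chi_{a_\ell,b_\ell}(y)-|I_\ell|\big)=\sum_\ell\{y-b_\ell\}-\sum_\ell\{y-a_\ell\}.
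\]
By \eqref{DN}, $\sum_\ell D(N;I_\ell)=\sum_{k=0}^Nf(x+k\xi)+O(1)$. If this is bounded, then Proposition \ref{key} gives
\[
0=J_f(a)=\#\{\ell:a_\ell\in a+G\}-\#\{\ell:b_\ell\in a+G\}
\]
for every $a$. Pairing the left endpoints with the right endpoints inside each coset of $G$ produces $\sigma$.

Conversely, given $\sigma$, reorder the terms $\{y-b_\ell\}$ to get
\[
f=\sum_\ell\big(\chi_{a_\ell,b_{\sigma(\ell)}}-(b_{\sigma(\ell)}-a_\ell)\big).
\]
Lemma \ref{HO}, which does not require $a\le b$, applies to each summand.
\end{proof}

\section{Concluding Remarks}\label{remarks}

The proof is constructive. The bound $M$ plays no part in the derivation of \eqref{four}, and those identities show that one of $u$, $v$, $wuw$, $wvw$ has a sum of absolute value at least $|s(w)|+|J_f(a)|/2$. When $J_f(a)\neq0$, repeating this step exhibits blocks with arbitrarily large absolute sums.

The closest relative of our argument is the theorem of Gottschalk and Hedlund \cite{GH}, by which a continuous function with bounded ergodic sums on a compact minimal system is the coboundary of a continuous function. One can deduce Proposition \ref{key} from it by cutting the circle open along the orbits of the jumps and comparing the two copies of $a$. Suprema of ergodic sums are a familiar tool for proving that theorem (see, for instance, \cite[\S6]{Lyubich}). In our proof a nearly extremal block $w$ takes over the role of the continuous solution, so that neither the cut circle nor the solution has to be built.

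Two other ideas have precedents. Berth\'e and Cecchi Bernales \cite{BC} use return words, together with the Gottschalk--Hedlund theorem, to detect unbounded discrepancy in substitution sequences. Forcing a discrepancy to grow by a fixed amount at each stage is a device of Schmidt \cite{Schmidt}, who applied it to arbitrary sequences and infinite families of intervals.

Finally, the eigenvalue method of \cite{FKS,Petersen} has a different range from ours. It restricts the measure of every measurable bounded remainder set, in any dimension. The argument given here is confined to step functions, but for these it yields the full condition on the endpoints.

\end{document}
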